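\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
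\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\supp}{supp}

\title[The isomorphism problem for non-ergodic systems]{On the isomorphism problem for
non-ergodic systems: discrete spectrum and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Edeko's classification of non-ergodic transformations with discrete spectrum to
actions of arbitrary groups on arbitrary probability spaces, assuming discrete spectrum only
relative to the fixed factor. For actions of locally compact second countable groups on standard
spaces, we then drop the spectral hypothesis: two systems are isomorphic if and only if the
isomorphism type and the mass of a random ergodic component have the same joint distribution.
The distributions that occur are characterized. For inseparable spaces we obtain complete
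numerical invariants in the case of discrete spectrum, and show that the separable factors no
longer determine the system in the relative case.
\end{abstract}

\maketitle

Von Neumann \cite{vN} confined his study of the isomorphism problem to ergodic systems, on the
grounds that every system decomposes into ergodic ones. For ergodic transformations with
discrete spectrum, the theorem of Halmos and von Neumann \cite{HvN} became the model of a
solution. It has three parts:
\begin{itemize}
\item Representation: each such system is a rotation on a compact group.
\item Uniqueness: its point spectrum determines it.
\item Realization: the point spectra are exactly the subgroups of $\T$.
\end{itemize}
Versions for other groups and for extensions are due to Mackey \cite{Mac}, Zimmer \cite{Zim},
and Hermle and Kreidler \cite{HK}.

The passage to non-ergodic systems was taken up by Choksi \cite{Cho} and carried out for
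transformations with discrete spectrum by Kwiatkowski \cite{Kwi}. The main theorem of Edeko
\cite[Section 4]{Ede} gives all three parts for such transformations on arbitrary probability
spaces, with a bundle of point spectra as the invariant. The hypothesis excludes examples as
simple as the twist $(x,y)\mapsto(x,xy)$ of $\T^2$, which has discrete spectrum only relative to
its fixed factor. We call this weaker property \emph{fiberwise discrete spectrum}. For it, the
representation part is contained in the work of Austin \cite{Aus} and, without countability
assumptions, of Edeko, Jamneshan and Kreidler \cite{EJK}. An isomorphism theorem for single
transformations of standard spaces is given in \cite[Section 5.6]{ADKL} and
\cite[Theorem 4.15]{UM}, and a topological analogue for abelian group bundles in \cite{AHK}.

Two tasks remain. The first is uniqueness and realization for general groups and spaces. The
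second arises because a classification by bundles leaves an isomorphism problem behind: one must
still decide whether some measure-preserving bijection of the bases matches the fibers.
Rokhlin's classification of measurable functions \cite{Rok2} decides this when the fibers are
classified by the points of a standard Borel space. This fails already for the twist, and the
partition of the ergodic components into isomorphism classes then has no conditional measures.

This article addresses both tasks.
\begin{enumerate}[(1)]
\item Theorem~\ref{thm:A} gives representation, uniqueness and realization for systems with
fiberwise discrete spectrum, for every group and every probability space. It contains Edeko's
theorem for measure-preserving systems. For ordinary discrete spectrum,
Corollary~\ref{cor:numerical} replaces the bundle by a family of measures on one fixed compact
space.
\item Theorem~\ref{thm:B}, the main result, needs no spectral assumption. It applies to all
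actions of locally compact second countable groups on standard spaces. We attach to almost every
ergodic component a \emph{mass}, which transforms like a density, and prove that the joint
distribution of isomorphism type and mass is a complete invariant. We also determine its range.
The theorem does not classify ergodic systems, but it completes von Neumann's reduction to them.
If the group is abelian and the components have discrete spectrum, the type is just the point
spectrum.
\item Example~\ref{ex:inseparable} marks the limit of such invariants. It gives two
non-isomorphic transformations with fiberwise discrete spectrum and the same separable factors.
\end{enumerate}

The proof of (1) follows \cite{Ede,EJK} in combining topological models with Gleason's
theorem. We use a group bundle that depends only on the base, so that different systems can be
compared inside it. The proof of (2) rests on a dichotomy. The space of components splits into a
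part that absorbs a factor $[0,1]$ (Theorem~\ref{thm:absorb}) and a part on which isomorphism of
components is governed by a countable equivalence relation (Proposition~\ref{prop:holonomy}).
The first part is then classified by a coupling argument of Tsirelson \cite[Section 8]{Tsi}. The
second is classified by Hopf's exhaustion argument, applied in a Maharam extension.

Section~\ref{sec:prelim} collects notation and the results we quote. Section~\ref{sec:bundles}
introduces the two kinds of bundles that we use. Section~\ref{sec:rep} contains the
representation theorems, and Section~\ref{sec:uniq} the classification.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $\Gamma$ be a group. A \emph{system} $\X$ is a probability space with an action of $\Gamma$
by automorphisms of its measure algebra, written $f\mapsto f\circ\gamma$ on functions.
Isomorphisms are equivariant isomorphisms of measure algebras, that is, Markov isomorphisms.
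Compact spaces are Hausdorff.

A \emph{hyperstonean probability space} is a compact space $L$ with a fully supported Radon
probability measure $\nu$ such that $\rC(L)=\rL^\infty(L,\nu)$. In such a space, open sets have
open closures and closed nowhere dense sets are null. By Gleason's theorem
\cite[Theorem 2.5]{Gle}, every continuous surjection from a compact space onto $L$ has a
continuous section. The algebra $\fix(\X)$ of invariant functions in $\rL^\infty(\X)$ is
$\rC(L)$ for a hyperstonean probability space $(L,\nu)$, the \emph{fixed factor} of $\X$.

For a compact group $W$, let $\Sub(W)$ be the set of its closed subgroups $H$, topologized by
weak$^*$ convergence of the Haar measures $\m_H$. This space is compact, because the $\m_H$ are
exactly the idempotent probability measures on $W$.

\subsection{Systems with discrete spectrum}
Let $\cR(L)$ be the set of all homomorphisms $\pi\colon\Gamma\to\rC(L,\mathrm U(n))$ with
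$n=n_\pi\in\N$. Let $\cR_0(L)$ consist of those for which every $\pi(\gamma)$ is constant.

\begin{definition}
Let $\X$ have fixed factor $L$ and let $\pi\in\cR(L)$. A \emph{$\pi$-eigenfunction} is an
$F\in\rL^\infty(\X;\C^n)$ with $F\circ\gamma=\pi(\gamma)F$ for all $\gamma$. For $\cR=\cR(L)$ or
$\cR=\cR_0(L)$, the system has \emph{$\cR$-discrete spectrum} if the coordinates of its
$\pi$-eigenfunctions, $\pi\in\cR$, span a dense subspace of $\rL^2(\X)$.
\end{definition}

For $\cR_0(L)$ this is ordinary discrete spectrum. Indeed, an orthonormal basis $F$ of a
finite-dimensional invariant subspace satisfies the eigenfunction equation, and it can be
truncated because $|F|$ is invariant. For $\cR(L)$ it is fiberwise discrete spectrum, as one sees
by taking conditionally orthonormal bases of finitely generated invariant $\rC(L)$-modules.

\subsection{Standard spaces}
Let $r\colon Y\to Z$ be a Borel map of standard Borel spaces. A finite measure $\beta$ on $Y$ is
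\emph{nonatomic over $r$} if it vanishes on every Borel set on which $r$ is injective.
Equivalently, almost all its conditional measures over $r$ are nonatomic. This property passes
to absolutely continuous measures and to countable sums. By Rokhlin's theorem \cite{Rok1}, every
$(Y,\beta)$ is isomorphic over $Z$, modulo null sets, to
\begin{equation}\label{eq:rokhlin}
(Z\times[0,1],\sigma_0\otimes\lambda)\ \sqcup\ \bigsqcup_{n\ge1}(Z,\sigma_n),
\qquad \sigma_1\ge\sigma_2\ge\cdots,
\end{equation}
where $\lambda$ is Lebesgue measure. The nonatomic case is $\sigma_1=0$.

We use the Lusin--Novikov and Jankov--von Neumann selection theorems freely
\cite[Section 18]{Kec}. We also need the following two facts.
\begin{enumerate}[(F1)]
\item If $E$ is an analytic equivalence relation, any two disjoint $E$-invariant analytic sets
are separated by an $E$-invariant Borel set \cite[14.14]{Kec}.
\item Let $\beta,\beta'$ be probability measures on $Z$. If an analytic set $S\subset Z\times Z$
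is null for every coupling of $\beta$ and $\beta'$, then $S\cap(A\times A')=\emptyset$ for some
Borel sets with $\beta(A)=\beta'(A')=1$. This is a case of Kellerer's duality theorem
\cite[Sections 2--3]{Kel}.
\end{enumerate}

\section{Bundles of dynamical systems}\label{sec:bundles}

\subsection{Group bundles}
Fix a hyperstonean probability space $(L,\nu)$, and let $\cR$ be either $\cR(L)$ or $\cR_0(L)$.

\begin{construction}[Bohr bundle]
Let $W=\prod_{\pi\in\cR}\mathrm U(n_\pi)$, and write $\pi(g)$ for the coordinates of $g\in W$.
For $\gamma\in\Gamma$ and $l\in L$ put $\gamma_l=(\pi(\gamma)(l))_{\pi}\in W$. Let $\G$ be the
closure of
\[
S=\{(l,\gamma_l)\mid l\in L,\ \gamma\in\Gamma\}
\]
in $L\times W$, with projection $p\colon\G\to L$ and fibers $G_l\subset W$. For $\cR=\cR_0(L)$ we
get $\G=L\times b\Gamma$, where $b\Gamma$ is the Bohr compactification of the discrete group
$\Gamma$.
\end{construction}

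\begin{lemma}\label{lem:bohr}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item The map $p$ is open.
\item Let $K$ be compact and $q\colon K\to L$ continuous. Suppose that $q$ is open, or that
$q_*\mu=\nu$ for a fully supported measure $\mu$. Then $S\times_LK$ is dense in $\G\times_LK$.
\item Each $G_l$ is a group, and $l\mapsto G_l\in\Sub(W)$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
For open $O\subset L\times W$, the set $D_O=p(S\cap O)$ is open, and
\[
p(\G\cap O)\subset\overline{D_O}\subset p(\G\cap\overline O).
\]
Since $\overline{D_O}$ is open and $L\times W$ is regular, (i) follows.

Let $O\times V$ be an open set meeting $\G\times_LK$. Then $V\cap q^{-1}(\overline{D_O})$ is open
and nonempty. Under either hypothesis in (ii), it is not contained in the preimage of the closed
nowhere dense set $\overline{D_O}\setminus D_O$. So $V$ meets $q^{-1}(D_O)$, which proves (ii).

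The set $\G$ is invariant under fiberwise inversion and under the maps
$(l,g)\mapsto(l,\gamma_lg)$. By (ii) with $K=\G$, it is closed under fiberwise multiplication. Now
let $l_i\to l$ and $\m_{G_{l_i}}\to\mu$. Then $\mu$ is carried by $G_l$. By (i), every $g\in G_l$
is a limit of elements of $G_{l_i}$ along a subnet, so $\mu$ is invariant under translation by
$g$. Hence $\mu=\m_{G_l}$, and (iii) follows.
\end{proof}

\begin{definition}
A \emph{subgroup bundle} is a continuous map $H\colon L\to\Sub(W)$ with $H_l\subset G_l$ for all
$l$.
\end{definition}

The set $\cR$ is closed under tensor products and complex conjugation. By the Stone--Weierstrass
theorem, the functions $(l,g)\mapsto c(l)\pi(g)_{ij}$ with $c\in\rC(L)$ therefore span a dense
subspace of $\rC(\G)$. So a family of closed subgroups $H_l\subset G_l$ is a subgroup bundle if
and only if the projections
\[
e^H_\pi(l)=\int\pi(h)\dd\m_{H_l}(h)
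\]
depend continuously on $l$ for each $\pi\in\cR$. We write $e_\pi=e_\pi^G$.

For a subgroup bundle $H$, the formula $P_Hf(l,g)=\int f(l,gh)\dd\m_{H_l}(h)$ defines a
projection of $\rC(\G)$ onto the algebra of functions that are constant on each coset $gH_l$. The
Gelfand space of this algebra is $\G/H=\bigsqcup_lG_l/H_l$. The group $\Gamma$ acts on $\G$ by
$(l,g)\mapsto(l,\gamma_lg)$ and preserves the fully supported measure
$\int\delta_l\otimes\m_{G_l}\dd\nu$. We denote the induced system on $\G/H$ by $\X_H$.

\begin{lemma}\label{lem:projection}
Let $\X$ be a system with a measure-preserving embedding $\rC(L)\subset\fix(\X)$ of unital
$\rC^*$-algebras, and let $Q$ be the conditional expectation onto the invariant functions. If
$\pi\in\cR$ and $F$ is bounded with $F\circ\gamma=\pi(\gamma)F$ for all $\gamma$, then
$QF=e_\pi F$.
\end{lemma}

\begin{proof}
We have $\pi(\gamma)QF=Q(F\circ\gamma)=QF$. Regard $QF$ as a continuous function on the Gelfand
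space $K$ of $\rL^\infty(\X)$. By Lemma~\ref{lem:bohr}(ii), $\pi(g)QF(x)=QF(x)$ for all $x\in K$
and $g\in G_{q(x)}$. Integration gives $QF=e_\pi QF=Q(e_\pi F)$. Finally, $e_\pi F$ is invariant
because $e_\pi\pi(\gamma)=e_\pi$.
\end{proof}

\subsection{Bundles of ergodic systems}\label{sec:standard}
Whenever we speak of \emph{standard systems}, $\Gamma$ is locally compact and second countable
and acts in a Borel way on a standard probability space.

A \emph{Borel family} consists of a standard Borel space $Z$ and a Borel map $z\mapsto\mu_z$ into
the ergodic invariant probability measures on a standard Borel $\Gamma$-space $U$. Put
$\X_z=(U,\mu_z)$, and write $z\,E\,z'$ if $\X_z\cong\X_{z'}$. By \cite{Var}, all standard Borel
$\Gamma$-spaces embed in a single compact metrizable $\Gamma$-space. Hence there is a family
containing every ergodic standard system up to isomorphism. We fix an arbitrary Borel family.

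\begin{definition}
A \emph{bundle over $Z$} is a standard Borel space $B$ with a finite measure $\nu$ and a Borel map
$\zeta\colon B\to Z$. An \emph{isomorphism} $(B,\nu,\zeta)\to(B',\nu',\zeta')$ is an isomorphism
$\theta$ of measure spaces with $\zeta(b)\,E\,\zeta'(\theta b)$ for almost all $b$. If
$\nu(B)=1$, we put
\[
\X_B=\Big(B\times U,\ \int\delta_b\otimes\mu_{\zeta(b)}\dd\nu(b)\Big).
\]
\end{definition}

The next statement is a routine application of measurable selection; compare \cite{Cho}.

\begin{proposition}\label{prop:reduction}
The relation $E$ is analytic. Systems $\X_B$ and $\X_{B'}$ are isomorphic if and only if the
bundles $B$ and $B'$ are. A standard system is isomorphic to some $\X_B$ if almost all its ergodic
components are isomorphic to members of the family.
\end{proposition}

\begin{proof}
Let $J$ be the set of invariant probability measures on $U\times U$ under which each coordinate is
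almost surely a function of the other. This set is Borel: invariance is a closed condition once
$U$ is embedded in a compact $\Gamma$-space, and the other condition says that countably many
conditional variances vanish. We have $z\,E\,z'$ if and only if some $j\in J$ has marginals $\mu_z$
and $\mu_{z'}$. So $E$ is analytic.

Given an isomorphism $\theta$ of bundles, select measurably $j_b\in J$ with marginals
$\mu_{\zeta(b)}$ and $\mu_{\zeta'(\theta b)}$. Then
$\int\delta_b\otimes\delta_{\theta b}\otimes j_b\dd\nu$ is the graph joining of an isomorphism
$\X_B\to\X_{B'}$. Conversely, the invariant sets of $\X_B$ come from $B$, because the $\mu_z$ are
ergodic. An isomorphism of systems therefore induces an isomorphism $\theta\colon B\to B'$ of
measure spaces. Almost all conditional measures of its graph joining over $B$ lie in $J$ and have
marginals $\mu_{\zeta(b)}$ and $\mu_{\zeta'(\theta b)}$. So $\theta$ is an isomorphism of bundles.

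By the ergodic decomposition \cite{Var}, a standard system has the form $\X_B$ for the family of
its own components. Adjoin these to the given family, select measurably for almost every
component an isomorphic member of the given family, and apply what has just been proved.
\end{proof}

\subsection{Tangential and transversal measures}
We think of the $E$-classes as the leaves of a foliation.

\begin{definition}
A finite measure $\beta$ on a bundle $B$ is \emph{tangential} if it is the second marginal of a
measure on $Z\times B$ that is carried by $\{(z,b)\mid z\,E\,\zeta(b)\}$ and is nonatomic over the
first coordinate. It is \emph{transversal} if it is singular to every tangential measure.
\end{definition}

Thus a tangential measure is a mixture of nonatomic measures, each living on one isomorphism
class. Tangential measures are closed under absolute continuity and under countable sums of
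finite mass. By choosing a set of maximal measure on which $\nu$ is tangential, we split each
bundle into a tangential and a transversal part. The splitting is unique modulo null sets and is
preserved by isomorphisms. If $\nu$ is nonatomic over $\zeta$, it is tangential, as
$(\zeta,\id)_*\nu$ shows. We apply these notions to $Z$ itself by taking $\zeta=\id$, and to
$\sigma$-finite measures by passing to equivalent finite ones.

A partial Borel injection is \emph{nonsingular} if it and its inverse preserve null sets. A
countable Borel equivalence relation is nonsingular if saturations of null sets are null.

\begin{proposition}\label{prop:holonomy}
Let $\rho$ be a transversal measure on $Z$. There is a nonsingular countable Borel equivalence
relation $R\subset E$ with the following property. If $\varphi$ is a nonsingular partial Borel
injection of $Z$ and $z\,E\,\varphi(z)$ almost everywhere on its domain, then $z\,R\,\varphi(z)$
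almost everywhere on its domain.
\end{proposition}

\begin{proof}
We may assume that $\rho$ is a probability measure and that $Z$ is Polish. Let $\cM$ be the set of
probability measures on $Z\times Z$ that are carried by $E$ and have both marginals absolutely
continuous with respect to $\rho$. It is analytic in the weak topology \cite[17.39, 29.26]{Kec}.

Each $\tau\in\cM$ is carried by a Borel set with countable vertical sections. Indeed, the part of
$\tau$ that is nonatomic over the first coordinate has a second marginal that is both tangential
and absolutely continuous with respect to $\rho$, so it vanishes. By symmetry, the same holds for
horizontal sections.

We claim that every family of mutually singular members of $\cM$ is countable. Suppose not, and
write $\cM=u(\N^\N)$ with $u$ continuous. Then there is a nonempty set $T\subset\N^\N$ without
isolated points such that $\|u(x)-u(y)\|=2$ for distinct $x,y\in T$. The condition
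$\|u(x)-u(y)\|>1$ is open, because the variation norm is weakly lower semicontinuous. A Cantor
scheme of clopen sets meeting $T$ thus yields a Cantor set $C$ with $\|u(x)-u(y)\|>1$ for all
distinct $x,y\in C$.

The average of $u$ over a nonatomic probability measure on $C$ belongs to $\cM$. It is therefore
carried by a Borel set $A$ with countable vertical sections, and so are uncountably many $u(x)$
with $x\in C$. These measures are absolutely continuous with respect to the $\sigma$-finite measure
$\int\sum_{z'\in A_z}\delta_{(z,z')}\dd\rho(z)$, whose $\rL^1$-space is separable. This
contradiction proves the claim.

Let $\tau^*$ be a convex combination, with positive weights, of a maximal family of mutually
singular members of $\cM$. Every $\tau\in\cM$ satisfies $\tau\ll\tau^*$, since otherwise its
normalized singular part could be added to the family. By the Lusin--Novikov theorem, $\tau^*$ is
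carried by countably many graphs of partial Borel injections $\varphi_n$ contained in $E$. Restrict
each graph to the pairs at which both marginals of $\tau^*|_{\operatorname{graph}\varphi_n}$ have
positive density with respect to $\rho$. The $\varphi_n$ are then nonsingular, and their graphs
still carry $\tau^*$. Let $R$ be the equivalence relation they generate. For $\varphi$ as in the
statement, the image of $\rho$ on the graph of $\varphi$ is a multiple of a member of $\cM$, and is
thus carried by $R$.
\end{proof}

\section{Representation}\label{sec:rep}

Let $\Gamma$ be any group, and let $\X$ have fixed factor $(L,\nu)$ and $\cR$-discrete spectrum.
The coordinates of the $\pi$-eigenfunctions, $\pi\in\cR$, span an invariant $*$-subalgebra of
$\rL^\infty(\X)$ containing $\rC(L)$. Write its norm closure as $\rC(K)$. We obtain a compact
$\Gamma$-space $K$ with a fully supported measure $\mu$ such that $(K,\mu)\cong\X$, and a
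continuous surjection $q\colon K\to L$ with fibers $K_l$. We call $K$ the \emph{canonical model}.
The following is the form of the representation theorem of \cite{EJK} that we need.

\begin{theorem}\label{thm:rep}
There is a unique continuous fiberwise action $\G\times_LK\to K$ with
\begin{equation}\label{eq:action}
F(gx)=\pi(g)F(x)\quad\text{for all $\pi\in\cR$ and all $\pi$-eigenfunctions $F$.}
\end{equation}
It is transitive on each fiber. If $s$ is a continuous section of $q$, the stabilizers $H_l$ of
the points $s(l)$ form a subgroup bundle, and $\X\cong\X_H$.
\end{theorem}

\begin{proof}
The map $q$ and the eigenfunctions embed $K$ in $L\times\prod_{(\pi,F)}\C^{n_\pi}$, on which $W$
acts continuously. The set of pairs $(g,x)\in\G\times_LK$ with $gx\in K$ is closed. It contains
$S\times_LK$, since $\gamma_{q(x)}x=\gamma x$. Lemma~\ref{lem:bohr}(ii) now gives the action.

By Lemma~\ref{lem:projection}, the identity
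\[
(Qf)(q(x))=\int f(gx)\dd\m_{G_{q(x)}}(g)\qquad(x\in K)
\]
holds for coordinates of eigenfunctions, and hence for all $f\in\rC(K)$. So the invariant measure
on the orbit of $x$ depends only on $q(x)$, and each fiber is a single orbit. The identity also
shows that $\mu$ is the image of the measure of $\G$ under $(l,g)\mapsto gs(l)$.

Fix $\pi\in\cR$ and let $V_l$ be the range of $e^H_\pi(l)$. We claim that $V_l$ is the set of values
$F(s(l))$ of $\pi$-eigenfunctions. These values lie in $V_l$ by \eqref{eq:action}. Conversely, for
$v\in V_l$, extend the continuous map $gs(l)\mapsto\pi(g)v$ from $K_l$ to some
$\Phi\in\rC(K,\C^n)$. Then
\[
F(x)=\int\pi(g)^{-1}\Phi(gx)\dd\m_{G_{q(x)}}(g)
\]
is a continuous $\pi$-eigenfunction with $F(s(l))=v$.

It follows that $O_k=\{l\mid\dim V_l\ge k\}$ is open. Inner products of $\pi$-eigenfunctions are
invariant, so they lie in $\rC(L)$. By the Gram--Schmidt process, every point of $O_k$ has
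arbitrarily small clopen neighborhoods $C$ for which there are $k$ eigenfunctions with Gram matrix
$\one_CI_k$. A maximal disjoint family of such sets $C$ is countable, and its union is dense in
$O_k$. Gluing the corresponding functions in $\rL^\infty(\X)$ gives $k$ eigenfunctions with Gram
matrix $\one_{\overline{O_k}}I_k$. They are continuous on $K$ by the definition of $K$, so
$\overline{O_k}=O_k$. On the clopen set $O_k\setminus O_{k+1}$, their values at $s(l)$ form an
orthonormal basis of $V_l$ that depends continuously on $l$. Thus $e_\pi^H$ is continuous, and $H$
is a subgroup bundle.

Finally, $gH_l\mapsto gs(l)$ is a continuous, equivariant, measure-preserving bijection
$\G/H\to K$.
\end{proof}

\begin{proposition}\label{prop:model}
For every subgroup bundle $H$, the system $\X_H$ has fixed factor $(L,\nu)$ and $\cR$-discrete
spectrum. Its canonical model is $\G/H$, on which $\G$ acts by left multiplication.
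\end{proposition}

\begin{proof}
First consider the system $\G$, and put $\Pi(l,g)=\pi(g)$. Lemma~\ref{lem:projection}, applied to
the columns of $\Pi$, gives $Q\Pi=e_\pi\Pi=e_\pi$. So $Q$ maps a dense subspace of $\rL^2(\G)$ into
$\rC(L)$, and the fixed factor is $L$. If $F$ is a $\pi$-eigenfunction, then $\Pi^{-1}F$ is
invariant and hence lies in $\rC(L,\C^n)$. Thus $F$ is continuous.

The factor $\X_H$ therefore has fixed factor $L$ as well. Its $\pi$-eigenfunctions are continuous
on $\G$ and fixed by $P_H$, so they are continuous on $\G/H$. They include the columns of
$P_H(c\Pi)=c\,\Pi e_\pi^H$ for $c\in\rC(L)$, whose coordinates span a dense subspace of
$\rC(\G/H)$. Left multiplication satisfies \eqref{eq:action}, because $\Pi^{-1}F$ depends only on
$l$.
\end{proof}

\subsection{The standard case}
We return to the setting of Section~\ref{sec:standard}. The nonatomic measures that make up a
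tangential measure may overlap. The next lemma replaces them by the conditional measures of a
measurable partition. The random choice in its proof is akin to the use of random signs in the
theory of narrow operators \cite{PR}. Let $\cC=\{0,1\}^\N$, and let $\cP_k$ be its partition into
cylinders of length $k$.

\begin{lemma}\label{lem:selection}
Let $\tau$ be a probability measure on $\cC\times\cC$ that is nonatomic over the first coordinate,
and let $\nu$ be its second marginal. There is a Borel map $r\colon\cC\to\cC$ such that
$(r(b),b)\in\supp\tau$ for $\nu$-almost all $b$ and $\nu$ is nonatomic over $r$.
\end{lemma}

\begin{proof}
Denote points by $(z,b)$. For signed measures $\eta$ on $\cC\times\cC$ put
$\|\eta\|_k=\sum_{C\in\cP_k}\|\eta(\,\cdot\times C)\|$. These seminorms increase with $k$ and are
weakly lower semicontinuous.

\emph{Step 1. Given $j$, $k$ and $\varepsilon>0$, there is $\tau'\ll\tau$ with second marginal
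$\nu$ and $\|\tau'-\tau\|_k<\varepsilon$, under which the first $j$ digits of $z$ are a function of
$b$.}

For $a\in\cP_j$, let $p_a(b)$ be the conditional probability of $z\in a$ given $b$. Divide $[0,1)$
into consecutive half-open intervals $I_a(b)$ of lengths $p_a(b)$. Fix $N$, and take independent
random variables $u_C$, $C\in\cP_N$, uniformly distributed on $[0,1)$. For $z\in a\in\cP_j$ and
$b\in C\in\cP_N$ set
\[
h(z,b)=\begin{cases}1/p_a(b)&\text{if }u_C\in I_a(b),\\0&\text{otherwise.}\end{cases}
\]
For every outcome, $\tau'=h\tau$ has second marginal $\nu$, and $a$ is a function of $b$ under
$\tau'$.

For $\tau$-almost all $(z,b)$ we have $p_a(b)>0$, so $\mathbb Eh(z,b)=1$. On the set $A_\delta$
where $p_a(b)\ge\delta$, the variance of $h(z,b)$ is at most $1/\delta$. Moreover, $h(z,b)$ and
$h(z,b')$ are independent if $b$ and $b'$ lie in different members of $\cP_N$. Disintegrate
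$\tau=\int\delta_z\otimes\tau_z\dd\sigma(z)$ and put $c_N(z)=\sum_{C\in\cP_N}\tau_z(C)^2$. For
$C\in\cP_k$ we get
\[
\mathbb E\Big|\int_C\one_{A_\delta}(h-1)\dd\tau_z\Big|^2\le\delta^{-1}c_N(z),
\]
and hence
\[
\mathbb E\|\tau'-\tau\|_k\le2\big(1-\tau(A_\delta)\big)+2^k\delta^{-1/2}\int c_N^{1/2}\dd\sigma.
\]
The first term is small for small $\delta$. The second tends to $0$ as $N\to\infty$, because the
$\tau_z$ are nonatomic. So some outcome has the required properties.

\emph{Step 2.} Put
\[
\alpha_k(\tau)=\int\max_{C\in\cP_k}\tau_z(C)\dd\sigma(z)
=\sup_{c}\tau\{(z,b)\mid b\in c(z)\},
\]
where $c$ ranges over the Borel maps $\cC\to\cP_k$. The first expression shows that a measure is
nonatomic over $z$ if and only if its $\alpha_k$ decrease to $0$. The second shows that $\alpha_k$
is $1$-Lipschitz for $\|\cdot\|_k$.

Start with $\tau^0=\tau$. Given $\tau^j\ll\tau$, choose $k_j$, larger than its predecessors, with
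$\alpha_{k_j}(\tau^j)<2^{-j}$. Step 1 gives $\tau^{j+1}\ll\tau^j$ with second marginal $\nu$ and
$\|\tau^{j+1}-\tau^j\|_{k_j}<2^{-j}$, under which the first $j+1$ digits of $z$ are a function of
$b$. These functions are compatible $\nu$-almost everywhere, since $\tau^{j+1}\ll\tau^j$ and both
measures have second marginal $\nu$. They define a Borel map $r$, and $\tau^j$ converges weakly to
$\tau^\infty=(r,\id)_*\nu$. So $\tau^\infty$ is carried by $\supp\tau$. By lower semicontinuity,
$\|\tau^\infty-\tau^j\|_{k_j}\le2^{1-j}$, whence $\alpha_{k_j}(\tau^\infty)\le3\cdot2^{-j}$. Thus
$\nu$ is nonatomic over $r$.
\end{proof}

\begin{theorem}\label{thm:absorb}
Every tangential bundle is isomorphic to $(Z\times[0,1],\sigma\otimes\lambda)$ for some measure
$\sigma$ on $Z$. Consequently, every bundle is isomorphic to one of the form \eqref{eq:rokhlin} in
which $\sigma_1,\sigma_2,\dots$ are transversal.
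\end{theorem}

\begin{proof}
Let $(B,\nu,\zeta)$ be tangential, and identify $Z$ and $B$ with Borel subsets of $\cC$. By inner
regularity, the measure on $Z\times B$ from the definition is a countable sum of measures with
compact supports inside $\{(z,b)\mid z\,E\,\zeta(b)\}$. Let $\nu_n$ be their second marginals.
Lemma~\ref{lem:selection} gives Borel maps $r_n\colon B\to Z$ such that $\nu_n$ is nonatomic over
$r_n$ and $r_n(b)\,E\,\zeta(b)$ for $\nu_n$-almost all $b$.

Since $\nu=\sum\nu_n$, there is a Borel partition $(B_n)$ of $B$ with $\nu|_{B_n}\ll\nu_n$. Put
$r=r_n$ on $B_n$. Then $\nu$ is nonatomic over $r$, and the identity is an isomorphism
$(B,\nu,\zeta)\to(B,\nu,r)$. Rokhlin's theorem gives the first assertion. For the second, apply
Rokhlin's theorem also to the transversal part of a bundle.
\end{proof}

\section{Realization and Uniqueness}\label{sec:uniq}

We begin with arbitrary groups and probability spaces. A measure-preserving homeomorphism
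$\theta\colon L\to L'$ identifies $\cR(L)$ with $\cR(L')$ and $\cR_0(L)$ with $\cR_0(L')$. It
therefore identifies the Bohr bundles over $L$ and $L'$.

\begin{definition}
The \emph{isotropy bundle} of a system with $\cR$-discrete spectrum is
$(L,\nu,([H_l])_{l\in L})$, where $[H_l]$ is the conjugacy class in $G_l$ of the stabilizers of
the points of $K_l$. Two isotropy bundles are \emph{isomorphic} if a measure-preserving
homeomorphism $\theta\colon L\to L'$ carries $[H_l]$ to $[H'_{\theta(l)}]$ for every $l$.
\end{definition}

\begin{theorem}\label{thm:A}
Let $\Gamma$ be any group. The following holds for systems with fiberwise discrete spectrum, with
$\cR=\cR(L)$, and for systems with discrete spectrum, with $\cR=\cR_0(L)$.
\begin{enumerate}[\upshape(a)]
\item \textup{(Representation)} Every such system is isomorphic to $\X_H$ for a subgroup bundle $H$
of the Bohr bundle over its fixed factor.
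\item \textup{(Uniqueness)} Two such systems are isomorphic if and only if their isotropy bundles
are isomorphic.
\item \textup{(Realization)} The isotropy bundles are exactly the triples $(L,\nu,([H_l]))$ with
$(L,\nu)$ a hyperstonean probability space and $H$ a subgroup bundle.
\end{enumerate}
\end{theorem}

\begin{proof}
Gleason's theorem provides the section required in Theorem~\ref{thm:rep}. This gives (a) and,
together with Proposition~\ref{prop:model}, also (c).

An isomorphism of systems induces an isomorphism of the fixed factors and matches the
eigenfunctions. It thus induces a homeomorphism of the canonical models, which intertwines the
actions of the Bohr bundles by \eqref{eq:action}. So the isotropy bundles are isomorphic.

For the converse, we may assume that the systems are $\X_H$ and $\X_{H'}$ over the same base, and
that $H_l$ and $H'_l$ are conjugate for every $l$. The set
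$\{(l,g)\in\G\mid gH_lg^{-1}=H_l'\}$ maps onto $L$, and it is closed because $H$ and $H'$ are
continuous. By Gleason's theorem it has a continuous section $c$. Then
$gH'_l\mapsto gc(l)H_l$ is an isomorphism $\X_{H'}\to\X_H$.
\end{proof}

For $\Gamma=\Z$ and $\cR=\cR_0(L)$, the annihilator $H_l^\perp\subset\T$ is the point spectrum of
$K_l$. Continuity of $H$ means that each eigenvalue occurs on a clopen subset of $L$. This case is
Edeko's theorem.

For ordinary discrete spectrum, the unspecified map $\theta$ can be eliminated. Let $Z_\Gamma$ be
the compact space of conjugacy classes in $\Sub(b\Gamma)$. For $\Gamma=\Z$, it is the space of all
subgroups of $\T$.

\begin{corollary}\label{cor:numerical}
For every group $\Gamma$, the isomorphism classes of systems with discrete spectrum correspond
bijectively to the families $(\sigma_\kappa)$ of positive Radon measures on $Z_\Gamma$, indexed by
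the nonzero cardinals, such that $\sum_\kappa\sigma_\kappa(Z_\Gamma)=1$ and
$\sigma_n\ge\sigma_{n+1}$ for all finite $n$.
\end{corollary}

\begin{proof}
By Gleason's theorem, every continuous map $\zeta\colon L\to Z_\Gamma$ lifts to $\Sub(b\Gamma)$. By
Theorem~\ref{thm:A}, the systems therefore correspond to the triples $(L,\nu,\zeta)$ up to
isomorphism. By Gelfand duality, such a triple amounts to a Radon probability measure
$\sigma=\zeta_*\nu$ together with an extension of its measure algebra.

The relative form of Maharam's theorem \cite[333K]{Fre} classifies these extensions. Each is
isomorphic, over the measure algebra of $\sigma$, to the measure algebra of the disjoint union of
the spaces $(Z_\Gamma,\sigma_n)$ for finite $n$ and
$(Z_\Gamma,\sigma_\kappa)\times\{0,1\}^\kappa$ for infinite $\kappa$. Here $(\sigma_\kappa)$ is a
uniquely determined family as in the statement, with sum $\sigma$.
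\end{proof}

We now turn to standard systems, with no assumption on the spectrum.

\begin{construction}[Mass]\label{con:mass}
Fix a $\sigma$-finite reference measure $\rho$ on $Z$. Let $Z_\rho$ be a Borel set on which $\rho$
is transversal and outside which it is tangential. On $Z_\rho$, take the relation $R$ of
Proposition~\ref{prop:holonomy}. By \cite{FM}, it is the orbit relation of a countable group
$\Delta$ of Borel automorphisms. After removing an invariant null set from $Z_\rho$, there is a
Borel cocycle $D\colon R\to(0,\infty)$ with
\[
\rho(\varphi A)=\int_AD(\varphi z,z)\dd\rho(z)\qquad(\varphi\in\Delta).
\]
On $\tilde Z=(Z\times\{0\})\cup(Z_\rho\times(0,\infty))$, define an equivalence relation by
\[
(z,t)\sim(z',t')\iff
\begin{cases}
t=t'=0\text{ and }z\,E\,z',\quad\text{or}\\
t,t'>0,\ z\,R\,z'\text{ and }t=t'D(z',z).
\end{cases}
\]
Let $\mathcal I_\rho$ be the $\sigma$-algebra of $\sim$-invariant Borel subsets of $\tilde Z$.

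Let $(B,\nu,\zeta)$ be a bundle with $\zeta_*\nu\ll\rho$, and let $\nu_z$ be the conditional
measures of $\nu$ over $\zeta$. The \emph{mass} of a point $b$ with $\zeta(b)=z$ is
\[
w(b)=\one_{Z_\rho}(z)\,\nu_z(\{b\})\,\frac{\mathrm d\zeta_*\nu}{\mathrm d\rho}(z).
\]
Put $\tilde\zeta=(\zeta,w)\colon B\to\tilde Z$. The \emph{weighted distribution} $\Sigma_\rho(B)$
is the restriction of $\tilde\zeta_*\nu$ to $\mathcal I_\rho$.
\end{construction}

The measure $\rho$ serves only to write down densities, as a dominating measure does in spectral
multiplicity theory. To compare two bundles, one may take $\rho=\zeta_*\nu+\zeta'_*\nu'$.

In the form \eqref{eq:rokhlin}, the mass is $0$ on $Z\times[0,1]$ and is
$\one_{Z_\rho}\mathrm d\sigma_n/\mathrm d\rho$ on the $n$th copy of $Z$. Hence $\{w=0\}$ is the
tangential part of $B$ and $\{w>0\}$ is the transversal part. Up to a null set, the latter is a
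countable union of \emph{sheets}, by which we mean Borel subsets of $\{w>0\}$ on which $\zeta$ is
injective.

Call a Borel set $A\subset Z_\rho\times(0,\infty)$ \emph{thin} if all its sections $A_z$ are
countable, and put
\[
\Lambda(A)=\int\sum_{t\in A_z}t\dd\rho(z).
\]
This defines a $\sigma$-finite measure on each thin set. Three properties follow directly from the
definitions.
\begin{itemize}
\item On $\{t>0\}$, the relation $\sim$ is the orbit relation of the maps
$\tilde\varphi(z,t)=(\varphi z,t/D(\varphi z,z))$, $\varphi\in\Delta$. In particular, the
saturation $[A]$ of a thin set is thin.
\item The maps $\tilde\varphi$ preserve $\Lambda$.
\item For each sheet $C$, the map $\tilde\zeta$ is an isomorphism
$(C,\nu)\to(\tilde\zeta(C),\Lambda)$.
\end{itemize}

\begin{theorem}\label{thm:B}
Let $\Gamma$ be locally compact and second countable, and let $\X$ and $\X'$ be any standard
systems. Take a Borel family that contains their ergodic components up to isomorphism.
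\begin{enumerate}[\upshape(a)]
\item \textup{(Representation)} We have $\X\cong\X_B$ for a bundle $B$ of the form
\eqref{eq:rokhlin} in which $\sigma_1,\sigma_2,\dots$ are transversal.
\item \textup{(Uniqueness)} Let $B,B'$ be any bundles with $\X\cong\X_B$ and $\X'\cong\X_{B'}$,
and let $\rho$ dominate $\zeta_*\nu$ and $\zeta'_*\nu'$. Then
\[
\X\cong\X'\iff\Sigma_\rho(B)=\Sigma_\rho(B').
\]
\item \textup{(Realization)} Let $\eta$ be a probability measure on $\tilde Z$ whose image in $Z$
is dominated by $\rho$. Its restriction to $\mathcal I_\rho$ is a weighted distribution if and only
if the following holds. On $\{t>0\}$ we have $\eta=f\Lambda$ for a Borel function $f\ge0$ that
vanishes outside a thin set, and the multiplicity
\[
N(s)=\sum_{s'\sim s}f(s')
\]
is an integer or infinite for $\eta$-almost every $s\in\{t>0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Proposition~\ref{prop:reduction} and Theorem~\ref{thm:absorb}. By the same
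proposition, (b) is a statement about isomorphism of bundles.

\emph{Invariance.} Let $\theta\colon B\to B'$ be an isomorphism. It preserves the tangential parts,
and there $\tilde\zeta(b)\sim\tilde\zeta'(\theta b)$ almost everywhere. Up to a null set, the
transversal part is a countable union of sheets $C$ such that $\theta C$ is a sheet. On $\zeta(C)$,
the map $\varphi=\zeta'\circ\theta\circ(\zeta|_C)^{-1}$ carries $w\rho$ to $w'\rho$, where the
masses are regarded as functions on $\zeta(C)$ and $\zeta'(\theta C)$. So $\varphi$ is nonsingular,
and Proposition~\ref{prop:holonomy} gives $z\,R\,\varphi(z)$ almost everywhere. Comparing densities
gives $w(z)=w'(\varphi z)D(\varphi z,z)$. Thus $\tilde\zeta(b)\sim\tilde\zeta'(\theta b)$ for almost
all $b\in B$, and $\Sigma_\rho(B)=\Sigma_\rho(B')$.

Conversely, assume that $\Sigma_\rho(B)=\Sigma_\rho(B')$. Since $\{t=0\}\in\mathcal I_\rho$, we can
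treat the two parts separately.

\emph{The tangential parts.} By Theorem~\ref{thm:absorb}, we may take these to be
$(Z\times[0,1],\sigma\otimes\lambda)$ and $(Z\times[0,1],\sigma'\otimes\lambda)$. Then $\sigma$ and
$\sigma'$ agree on $E$-invariant Borel sets. We couple them on $E$, following the argument given
for Borel relations in \cite[Section 8]{Tsi}.

Among the measures carried by $E$ whose marginals are at most $\sigma$ and $\sigma'$, choose a
maximal one, $\tau$. It is obtained by repeatedly adding at least half of the supremum of the mass
that can still be added. Let $\beta$ and $\beta'$ be what remains of $\sigma$ and $\sigma'$ after
subtracting the marginals of $\tau$. These remainders agree on invariant Borel sets, and no
coupling of them charges $E$. If they were nonzero, (F2) would give sets $A$ and $A'$, conull for
$\beta$ and $\beta'$ respectively, with disjoint $E$-saturations. By (F1), some invariant Borel set
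would then be conull for $\beta$ and null for $\beta'$, a contradiction.

So $\tau$ has marginals $\sigma$ and $\sigma'$. The space $(Z\times Z\times[0,1],\tau\otimes\lambda)$
is nonatomic over each of its first two coordinates. By Rokhlin's theorem, it is isomorphic over
the first coordinate to one tangential part, and over the second coordinate to the other. As $\tau$
is carried by $E$, the composition is an isomorphism of bundles.

\emph{The transversal parts.} By exhaustion, choose an isomorphism between Borel subsets of these
parts that cannot be extended to a set of larger measure. By the invariance argument, the images
of the two remainders in $\tilde Z$ agree on $\mathcal I_\rho$. In particular, the remainders have
the same measure.

Suppose that this measure is positive, and take a sheet $C$ of positive measure in the first
remainder. The set $\bigcup_{\varphi\in\Delta}\tilde\varphi\tilde\zeta(C)$ belongs to
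$\mathcal I_\rho$ and is charged by the first remainder, hence also by the second. So the second
remainder contains a sheet $C'$ of positive measure with
$\tilde\zeta'(C')\subset\tilde\varphi\tilde\zeta(C)$ for some $\varphi\in\Delta$. Then
$(\tilde\zeta|_C)^{-1}\circ\tilde\varphi^{-1}\circ\tilde\zeta'$ is an isomorphism of $C'$ onto a
subset of $C$. This contradicts maximality and proves (b).

\emph{Realization.} Any measure $\sigma\ll\rho$ on $\{t=0\}$ is the image of the bundle
$(Z\times[0,1],\sigma\otimes\lambda)$, so only $\{t>0\}$ matters. There, the measures
$\tilde\zeta_*\nu$ are exactly the finite measures $n\Lambda$, where $n$ is integer-valued and
vanishes outside a thin set. One inclusion follows by summing over disjoint sheets. For the other,
give $B=\{(z,t,k)\mid k\in\N,\ 1\le k\le n(z,t)\}$ the product of $\Lambda$ and counting measure.
The mass of $(z,t,k)$ is then $t$.

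If $\eta$ agrees with such an $n\Lambda$ on invariant sets, it is carried by the thin set
$[\{n>0\}]$. Since its image in $Z$ is dominated by $\rho$, it then has a density with respect to
$\Lambda$. So in both directions we may assume that $\eta=f\Lambda$ with $f$ finite. If a Borel set
$T$ in the saturation of $\{f>0\}$ meets each class at most once, the invariance of $\Lambda$ gives
\begin{equation}\label{eq:transport}
\eta([T])=\int_TN\dd\Lambda.
\end{equation}

In each class contained in $\{0<N<\infty\}$, the function $f$ attains its maximum at finitely many
points. Selecting the least of them in a Borel linear order gives a Borel transversal $T$ for this
set. Suppose that $n\Lambda$ agrees with $\eta$ on invariant sets. Apply \eqref{eq:transport} and
its analogue for $n\Lambda$ to the Borel subsets of $T$. This gives $N(s)=\sum_{s'\sim s}n(s')$
almost everywhere on $T$, and hence on $[T]$. So the condition in (c) is necessary. If it holds,
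\eqref{eq:transport} shows that $n=N\one_T$ realizes $\eta$ on $\{0<N<\infty\}$.

It remains to realize $\eta$ on $\{N=\infty\}$. Choose an invariant Borel map
$\omega\colon\tilde Z\to[0,1]$ that generates $\mathcal I_\rho$ modulo $\eta$. A Borel subset of
$\{N=\infty\}$ on which $\omega$ is injective meets each class at most once, so it is null by
\eqref{eq:transport}. By Rokhlin's theorem, $(\{N=\infty\},\eta)$ thus has coordinates $(\omega,u)$,
where $u$ is uniform on $[0,1]$ and independent of $\omega$. For almost every $\omega$ there is a
least integer $k=k(\omega)$ with
\[
\int_0^1\frac{k\one_{\{f\ge1/k\}}}{f}(\omega,u)\dd u\ge1.
\]
The integrand is bounded, so there is a least $v(\omega)$ for which the integral over
$[0,v(\omega)]$ equals $1$. Put $n=k(\omega)$ where $f\ge1/k(\omega)$ and $u\le v(\omega)$, and
$n=0$ elsewhere. Then $n/f$ has conditional expectation $1$ given $\omega$. Hence
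$n\Lambda=(n/f)\eta$ agrees with $\eta$ on the invariant subsets of $\{N=\infty\}$.
\end{proof}

\begin{corollary}\label{cor:stable}
Two standard systems become isomorphic after multiplication by the trivial system on $[0,1]$ if
and only if every isomorphism-invariant Borel property of an ergodic component has the same
probability in both.
\end{corollary}

\begin{proof}
The mass vanishes on $B\times[0,1]$.
\end{proof}

\begin{example}
Let $\Gamma$ be abelian and let $Z=\widehat\Gamma^{\N}$. Let $\X_z$ be the rotation by
$(z_n(\gamma))_n$ on the closure of the image of $\Gamma$ in $\T^\N$, with Haar measure. This is a
Borel family on $U=Z\times\T^\N$. By the Halmos--von Neumann theorem, it contains all ergodic
standard systems with discrete spectrum, and $z\,E\,z'$ means that $z$ and $z'$ generate the same
subgroup of $\widehat\Gamma$. So a standard system whose ergodic components have discrete spectrum
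is classified by the joint distribution of their point spectrum and mass.
\end{example}

\begin{example}
The mass cannot be omitted, even if almost every type occurs infinitely often. Let $\Gamma=\R$ and
$d\ge2$. Let $Z\subset\R^d$ consist of the vectors with rationally independent coordinates, and let
$\X_z$ be the linear flow on $\R^d/\Z^d$ with velocity $z$. Then $E$ is the orbit relation of
$\mathrm{GL}_d(\Z)$. Its classes are countable, so Lebesgue measure $\rho$ is transversal, with
$R=E$ and $D=1$.

Consider the geodesic flow on the unit \emph{ball} bundle of a flat torus $\R^d/M\Z^d$, with
normalized volume. Its bundle is the ellipsoid $\{|Mz|\le1\}$, and its mass is the constant
$|\det M|/v_d$, where $v_d$ is the volume of the unit ball. Since $\mathrm{GL}_d(\Z)$ acts
ergodically on $\R^d$, the type has the same distribution on invariant sets for all $M$. By
Theorem~\ref{thm:B}, two of these flows are isomorphic if and only if the tori have the same
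volume.
\end{example}

Corollary~\ref{cor:numerical} allows every probability space but needs discrete spectrum, while
Theorem~\ref{thm:B} allows every system on a standard space. Once both restrictions are dropped,
no invariant that depends only on the Maharam type and on which separable systems occur as factors
can be complete. This is so even within the class of Theorem~\ref{thm:A}.

\begin{example}\label{ex:inseparable}
For a torsion-free abelian group $A$, let $\Y_A$ be the transformation
$(x,y,u)\mapsto(x,xy,u)$ of $\widehat A\times\widehat A\times[0,1]^A$. It has fiberwise discrete
spectrum, since $y(a)$ is an eigenfunction with the invariant multiplier $x(a)$. Subgroups of $A$
give factors. If $A$ is countable, almost every character $x$ is injective, and the corresponding
ergodic components have point spectrum $x(A)\cong A$.

Let $A$ be a non-free abelian group of cardinality $\aleph_1$ all of whose countable subgroups are
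free \cite{EM}, and let $F$ be free abelian of rank $\aleph_1$. Both $\Y_A$ and $\Y_F$ are
homogeneous of Maharam type $\aleph_1$. In both, the separable factors are exactly the factors of
$\Y_{\Z^{(\N)}}$, up to isomorphism.

Suppose that $\Y_A\cong\Y_F$. Write $A$ and $F$ as unions of continuous increasing chains of
countable subgroups $A_\alpha$ and $F_\alpha$, $\alpha<\omega_1$, where the $F_\alpha$ are spanned by
initial segments of a basis. Closing off under the isomorphism and its inverse gives a closed
unbounded set of $\alpha$ for which $\rL^2(\Y_{A_\alpha})$ is mapped onto $\rL^2(\Y_{F_\alpha})$.
For $\alpha<\beta$ in this set, the extensions $\Y_{A_\beta}\to\Y_{A_\alpha}$ and
$\Y_{F_\beta}\to\Y_{F_\alpha}$ are isomorphic. Comparing corresponding ergodic components and their
images, we find injective characters $x,x'$ with $x(A_\beta)=x'(F_\beta)$ and
$x(A_\alpha)=x'(F_\alpha)$. So $A_\beta/A_\alpha\cong F_\beta/F_\alpha$ is free. Thus $A$ is the union
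of a continuous chain of free groups with free successive quotients, and is itself free. This is a
contradiction.
\end{example}

\end{document}
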